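\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\WP}{\mathsf{P}}
\newcommand{\tw}[1]{S\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\hofib}{hofib}
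\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The Goodwillie Remainder]{The Goodwillie Remainder \\ and the Homotopy Groups of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first homotopy groups of the fiber of $S^n\to P_{r-1}(S^n)$ are those of the $r^{\text{th}}$ Goodwillie layer. For $r=p^k$, we prove that any fixed number of these groups inject $p$-locally into $\pi_*(S^n)$, provided that $n$ is large (and odd if $p$ is odd) and stays $p$-adically away from an explicit finite set. Hence the Goodwillie filtration of the homotopy groups of spheres is unbounded at every prime. At the prime $2$, each filtration $2^k$ occurs on all but finitely many spheres, and the $k$-fold iterate of the Whitehead product map of the EHP sequence gives a nonzero class on every sufficiently large even sphere.

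The proof extends a truncated norm map from the $r^{\text{th}}$ layer of a space-valued functor to the homotopy groups of its $r^{\text{th}}$ approximation, and then applies a form of the Segal conjecture for spheres of $p$-adic dimension. The same method gives injectivity theorems for all finite complexes and for all functors with finite derivatives.
\end{abstract}

\maketitle

\section{Introduction}

To judge a Taylor approximation, one has to know what it leaves out. In Goodwillie's calculus \cite{Cal2,Cal3}, what the approximation $P_{r-1}(X)$ to the identity functor leaves out is the homotopy fiber $R_r(X)$ of $X\to P_{r-1}(X)$. Mauer-Oats \cite{MO} identified this remainder, for connected $X$, with the realization of the simplicial space defined by the $r^{\text{th}}$ cross-effect cotriple $\perp_r$:
\begin{equation}\label{eq:remainder}
R_r(X)\simeq \bigl|{\perp}_r^{*+1}\mathrm{Id}(X)\bigr|\xrightarrow{\ \epsilon\ } X\longrightarrow P_{r-1}(X).
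\end{equation}
This describes the remainder as a space, but it does not say whether $\epsilon$ carries any nonzero class to $\pi_*(X)$. When $X$ is highly connected, the first homotopy groups of $R_r(X)$ are those of the layer $D_r(X)$, so they are stable homotopy groups. The difficulty is that differentials from any of the earlier layers may hit them.

The basic case is that of a sphere. Arone and Mahowald \cite{AM} showed that, at a prime $p$, only the layers with $r=p^k$ are nontrivial (for odd spheres, if $p$ is odd), and Arone and Dwyer \cite{AD} identified these layers with Steinberg summands of Thom spectra. For $r=2$ the first class in the remainder is the Whitehead square, and to decide when it is hit is the Hopf invariant one problem \cite{Adams}. On the circle, the higher layers cancel completely \cite{BehrensCircle,KuhnCircle}. Behrens \cite{Behrens} related filtration $2^k$ to the $k$-fold iteration of the map $\WP$ in the EHP sequence, and he calculated the $2$-primary spectral sequences through the $19$-stem. We know of no earlier proof that, at a fixed prime, infinitely many of the layers contribute to the homotopy groups of spheres.

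The closest earlier result is due to Huang, Li, Wu, and Yang. As a step in their disproof of Moore's conjecture, they show that for a rationally trivial finite complex $X$, a given homotopy group of a given layer of $\Sigma^nX$ embeds in $\pi_*(\Sigma^nX)_{(p)}$ for some arbitrarily large values of $n$ \cite[Proposition~2.2]{HLWY}. They choose $n$ with widely separated digits, so that certain Adams $E_2$-terms attached to the lower layers vanish.

Our main theorem (\ref{thm:main}) says that on spheres, injectivity can fail only for small $n$ or near finitely many points of $\Z_p$. At the prime $2$, for example, fix $k$, $j$, and $L$. Then
\[
\epsilon_*\colon \pi_i R_{2^k}(S^n)_{(2)}\longrightarrow \pi_i(S^n)_{(2)}
\]
is injective through $j$ degrees above the bottom of the remainder, for every large $n$ such that $2^L$ divides none of the numbers $n+c$ with $1\le c\le 2+(j-k)/2^{k-1}$. The torsion splits off, and the classes are detected by a James--Hopf invariant. We deduce that all but finitely many spheres carry a class of filtration exactly $2^k$, and that
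\[
\WP^k(\iota)\in\pi_{2^k(n+1)-2k-1}(S^n)_{(2)}
\]
is nonzero for all large even $n$. For an arbitrary finite complex, we obtain injectivity for a set of $n$ of density one (\ref{thm:general}).

Our argument calculates nothing about the lower layers. For functors to spectra, the attaching map of a layer is controlled by the norm from homotopy orbits to homotopy fixed points; this idea is due to McCarthy \cite{McC} and Kuhn \cite{KuhnTate}, and Arone and Ching \cite{AC} gave a version for functors from spaces to spectra that uses the fat diagonal. We show that a finite truncation of the norm has the same role for \emph{space}-valued functors at highly suspended spaces. By James periodicity, the truncated norm depends on $n$ in a $p$-adically continuous way, so by compactness it is enough to study the full norm for one $p$-adic value of $n$ at a time. At integers this is the Segal conjecture. At the other points we prove a vanishing theorem with the Singer construction. The link between the Segal conjecture and Hopf invariants is familiar in the metastable range from the theory of the root invariant \cite{MR}, and $p$-adic interpolation of Thom spectra appears, for example, in \cite{HMS}.

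The use of compactness has a cost: we obtain no estimate of how large $n$ must be. We also do not decide whether the filtration is unbounded on a single sphere.

\subsection{Organization of the paper}
Notation is fixed in \S\ref{sec:prelim}, and the results are stated in \S\ref{sec:main}. The theorems we quote are collected in \S\ref{sec:technical}. We extend the truncated norm over $P_r$ in \S\ref{sec:norm}, and we let the dimension vary $p$-adically in \S\ref{sec:nearby}. These two steps reduce the main theorem to a stable question (\S\ref{sec:outline}), which is answered at integral points in \S\ref{sec:caseI} and at the remaining points in \S\ref{sec:caseII}. The other results are deduced in \S\ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}

Fix a prime $p$. Cohomology has coefficients in $\F_p$, and $\Z_p$ denotes the $p$-adic integers. Spaces are pointed. Functors are reduced homotopy functors that preserve filtered homotopy colimits, and they go from spaces to spaces unless we say otherwise.

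We write $P_rF$, $D_rF$, and $\partial_rF$ for the $r^{\text{th}}$ approximation, layer, and derivative of $F$. Thus
\[
D_rF(X)\simeq\Omega^\infty\DD_rF(X),\qquad \DD_rF(X)=(\partial_rF\wedge X^{\wedge r})_{h\Sigma_r},
\]
naturally in $F$ and $X$, and $\partial_rF$ is the value at $(S^0,\ldots,S^0)$ of the multilinearization of the cross effect $cr_rF$ \cite{Cal3}. When $F$ is the identity we omit it from the notation.

For a finite group $G$, a \emph{Borel $G$-spectrum} is a spectrum with an action of $G$, considered up to underlying equivalence. Genuine $G$-spectra will always be called genuine. We write $\Map$ for function spectra and $\Ind$ for induction, which agrees with coinduction. The permutation representation of $\Sigma_r$, or of any subgroup, is denoted $\rho$, so that $(\Sigma^nX)^{\wedge r}=S^{n\rho}\wedge X^{\wedge r}$.

\section{The Main Theorem}\label{sec:main}

\begin{definition}[Goodwillie filtration]
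A class in $\pi_i(X)_{(p)}$ has \emph{Goodwillie filtration $r$} if its image in $\pi_i(P_{r-1}X)_{(p)}$ is zero and its image in $\pi_i(P_rX)_{(p)}$ is not.
\end{definition}

\begin{definition}[$p$-split]
A homomorphism of abelian groups $A\to B$ is \emph{$p$-split} if it is injective after localization at $p$ and carries the $p$-torsion subgroup of $A$ onto a direct summand of $B$.
\end{definition}

If a composite $gf$ is $p$-split, then so is $f$.

\begin{definition}[Survival]
The $r^{\text{th}}$ layer of $F$ \emph{survives at $X$ through degree $d$} if $\pi_iD_rF(X)\to\pi_iP_rF(X)$ is $p$-split for all $i\le d$.
\end{definition}

The connectivity of $\Sigma^nX\to P_r(\Sigma^nX)$ is at least $(r+1)(n-1)$ \cite{Cal2,Cal3}. So for fixed $j$, large $n$, and $i\le rn+j$, the map $\pi_iD_r(\Sigma^nX)\to\pi_iP_r(\Sigma^nX)$ is identified with the map
\[
\epsilon_*\colon\pi_iR_r(\Sigma^nX)\to\pi_i(\Sigma^nX)
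\]
induced by \eqref{eq:remainder}. All of our results lie in such a range.

Suppose that $p=2$ or that $n$ is odd. By the homology calculation of \cite{AM}, the first nonzero $p$-local homotopy group of $D_{p^k}(S^n)$ is in degree
\[
b_k(n)=p^k(n+1)-2k-1 .
\]

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $k\ge1$, $j\ge0$, and $L\ge1$, and let $r=p^k$. Let $n$ be a sufficiently large integer, odd if $p$ is odd, such that
\begin{equation}\label{eq:congruence}
(p-1)n+c\not\equiv0 \pmod{p^L}\quad\text{for all integers $c$ with } 1\le c\le p+\frac{j-k}{p^{k-1}} .
\end{equation}
Then the map
\[
\pi_iD_r(S^n)\cong\pi_iR_r(S^n)\xrightarrow{\ \epsilon_*\ }\pi_i(S^n)
\]
is $p$-split for all $i\le b_k(n)+j$.

Furthermore, there is an $N$, independent of $n$, with the following property. On every nonzero $p$-local class in the image, the first nonvanishing stable James--Hopf invariant of $\Omega^N\Sigma^NS^{n-N}$ is the $r^{\text{th}}$.
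\end{theorem}

\begin{example}
A condition such as \eqref{eq:congruence} is needed. The Whitehead product $[\iota_n,\nu_n]$ comes from the group with $p=2$, $k=1$, and $j=3$. For $n\equiv5\pmod 8$ the class in the layer is nonzero, but it is hit by Mahowald's class $\eta_a$ when $n=2^a-3$ \cite{Mah67,Mah77}.
\end{example}

\begin{corollary}\label{cor:filtration}
For every prime $p$ and every $k$, infinitely many spheres carry a $p$-local class of Goodwillie filtration $p^k$. When $p=2$, all but finitely many spheres do.
\end{corollary}

Let $\WP\colon\pi_{i+2}(S^{2n+1})_{(2)}\to\pi_i(S^n)_{(2)}$ be the boundary map of the EHP sequence. Its $k$-fold iterate takes the identity class $\iota$ of the sphere of dimension $2^k(n+1)-1$ to a class on $S^n$.

\begin{corollary}\label{cor:P}
Fix $k$ and $L$. For all sufficiently large $n$ with $2^L\nmid n+1$, the class $\WP^k(\iota)\in\pi_{b_k(n)}(S^n)_{(2)}$ is nonzero and has Goodwillie filtration $2^k$.
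\end{corollary}

For other spaces and other functors, the conclusion holds for a less explicit set of $n$.

\begin{theorem}\label{thm:general}
Fix a finite complex $X$ and integers $r\ge2$ and $j$.
\begin{enumerate}
\item The $r^{\text{th}}$ layer of the identity survives at $\Sigma^nX$ through degree $rn+j$ for all $n$ outside a set of density zero.
\item Let $F$ be a functor such that $\partial_aF$ is a finite spectrum for $a<r$ and $\partial_rF$ underlies a finite genuine $\Sigma_r$-spectrum. Then every residue class modulo a power of $p$ contains a residue class modulo a higher power of $p$, for all of whose large members $n$ the $r^{\text{th}}$ layer of $F$ survives at $\Sigma^nX$ through degree $rn+j$.
\end{enumerate}
\end{theorem}

\section{Technical Background}\label{sec:technical}

\subsection{The norm and the Segal conjecture}

The norm $Z_{hG}\to Z^{hG}$ is a natural transformation between exact functors of the Borel $G$-spectrum $Z$. On $\Ind_H^GZ$ it is identified with the norm of $Z$ for the group $H$. In particular, it is an equivalence on spectra induced from the trivial group.

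\begin{lemma}\label{lem:segal}
Let $G$ be a finite $p$-group and $Z$ a finite genuine $G$-spectrum.
\begin{enumerate}
\item If $Z$ is the suspension spectrum of a finite $G$-complex, then the $p$-completed norm of $Z$ is a split monomorphism.
\item If the geometric fixed points $\Phi^HZ$ are $(d-1)$-connected for all $H\ne1$, then the $p$-completed norm is an isomorphism on $\pi_i$ for $i\le d-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The norm factors as $Z_{hG}\to Z^G\to Z^{hG}$, and the second map is a $p$-adic equivalence by the Segal conjecture \cite{AGM,Carlsson}. In case (1), the first map is the inclusion of a summand in the tom Dieck splitting \cite[Chapter~V]{LMS}. In general, its cofiber has a finite filtration with quotients $(\Phi^HZ)_{h(N_GH/H)}$ for $H\neq1$. This gives (2).
\end{proof}

\subsection{The layers of a sphere}

Let $\Pi_r$ be the nerve of the poset of proper nontrivial partitions of $\{1,\ldots,r\}$, and let $\Pi_r^\diamond$ be its unreduced suspension. Then $\partial_r$ is the Spanier--Whitehead dual of $\Sigma\Pi_r^\diamond$ \cite{AM}.

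When $r=p^k$, let $V=(\Z/p)^k$ act regularly on $\{1,\ldots,r\}$. The fixed set $\Pi_r^V$ is the Tits building $B_k$ of $\GL(V)$. The space $B_k^\diamond$ is a wedge of $(k-1)$-spheres. Its reduced homology is the Steinberg module $\St$, which is projective after localization at $p$. We use the theorem of Arone and Dwyer \cite{AD} in the following form.

\begin{lemma}\label{lem:steinberg}
Let $r=p^k$, and let $C$ be the dual of $\Sigma B_k^\diamond$, a finite wedge of copies of $S^{-k}$ with trivial $V$-action. Let $f\colon\partial_r\to\Ind_V^{\Sigma_r}C$ be dual to the map induced by $B_k\subset\Pi_r$. Suppose that $p=2$ or $n$ is odd. For every $p$-local homology theory $h$, the map induced by $f$,
\[
h_*\DD_r(S^n)\longrightarrow h_*\bigl((C\wedge S^{n\rho})_{hV}\bigr)=\Hom\bigl(\St,h_{*+k}(S^{n\rho}_{hV})\bigr),
\]
is a split injection whose image consists of the $\GL(V)$-equivariant homomorphisms.
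\end{lemma}
\begin{proof}
Consider the Mackey functor $T\mapsto h_*((T_+\wedge S^{n\rho})_{h\Sigma_r})$. The two sides are the abutments of spectral sequences that begin with the reduced Bredon cohomology, with these coefficients, of $\Pi_r^\diamond$ and of $\Sigma_{r+}\wedge_VB_k^\diamond$. The map between these spaces factors as
\[
\Sigma_{r+}\wedge_VB_k^\diamond\to\Sigma_{r+}\wedge_{V\rtimes\GL(V)}(E\GL(V)_+\wedge B_k^\diamond)\to\Pi_r^\diamond ,
\]
and the second arrow is an isomorphism on Bredon cohomology by \cite[Theorem~1.1 and Example~1.3]{ADL}. Since $\St_{(p)}$ is projective, both spectral sequences are concentrated in cohomological degree $k-1$, where the map is the inclusion $\Hom_{\GL(V)}(\St,-)\subset\Hom(\St,-)$. Projectivity also shows that this inclusion splits.
\end{proof}

\subsection{The Singer construction}\label{sec:singer}

Let $\A$ be the mod $p$ Steenrod algebra, and write $\Pow^s$ for $\Sq^s$ when $p=2$. Let $\A_m$ be the finite subalgebra generated by $\beta$ and the $\Pow^s$ with $s\le p^m$. We have $H^*(\Z/2)=\F_2[y]$, and $H^*(\Z/p)=\Lambda(u)\otimes\F_p[y]$ with $y=\beta u$ for odd $p$. Write $[a]=y^a$ if $p=2$ and $[a]=uy^a$ if $p$ is odd.

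The Singer construction on an $\A$-module $M$ is $T(M)=H^*(\Z/p)[y^{-1}]\otimes M$, with
\begin{equation}\label{eq:singer}
\Pow^s([a]\otimes x)=\sum_i\binom{a-(p-1)i}{s-pi}\,[a+(p-1)(s-i)]\otimes\Pow^ix .
\end{equation}
For odd $p$ one also has $\beta([a]\otimes x)=y^{a+1}\otimes x$, $\beta(y^a\otimes x)=0$, and
\begin{align*}
\Pow^s(y^a\otimes x)={}&\sum_i\binom{a-(p-1)i}{s-pi}y^{a+(p-1)(s-i)}\otimes\Pow^ix\\
&+\sum_i\binom{a-(p-1)i-1}{s-pi-1}[a+(p-1)(s-i)-1]\otimes\beta\Pow^ix .
\end{align*}
See \cite[\S2]{AGM} or \cite[\S3]{LNR}.

Let $V$ be an elementary abelian $p$-group. A \emph{linear form} is an element of $H^1(V)$ if $p=2$, and of $\beta H^1(V)$ if $p$ is odd. Let $e_V$ be a product of nonzero linear forms, one from each line. Put $M_V=H^*(V)[e_V^{-1}]$, and let $U_V$ be a Sylow $p$-subgroup of $\GL(V)$.

\begin{theorem}[Adams--Gunawardena--Miller {\cite[\S\S1--3]{AGM}}]\label{thm:AGM}\hfill
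\begin{enumerate}
\item If $M$ is a free $\A$-module, then $T(M)$ is flat over $\A$, and hence over each $\A_m$.
\item Let $V=\Z/p\times W$, and choose $U_V$ to fix $y$ and to induce $U_W$ on the linear forms modulo $y$. There is an isomorphism of $\A$-algebras
\[
T(M_W^{U_W})\xrightarrow{\ \cong\ }M_V^{U_V},\qquad z\otimes x\mapsto z\cdot\sigma(x).
\]
Here $\sigma$ is the normalized total Steenrod power. It is a ring homomorphism, and $\sigma(\ell)=\ell-y^{1-p}\ell^p$ for a linear form $\ell$.
\end{enumerate}
\end{theorem}

Since $\prod_{t\in\F_p}(\ell+ty)=-y^{p-1}\sigma(\ell)$, when $V$ has rank $k$ we have
\begin{equation}\label{eq:euler}
e_V=y^{p^{k-1}}\sigma(e_W)\quad\text{up to a nonzero scalar.}
\end{equation}

\section{The truncated norm extends over $P_r$}\label{sec:norm}

This section contains the unstable part of the argument. It does not involve the prime $p$.

\begin{definition}[Truncated norm]
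Let $E$ be a finite free $G$-complex and $Z$ a Borel $G$-spectrum. The \emph{truncated norm} is the map
\[
\tau_E\colon Z_{hG}\longrightarrow\Map(E_+,Z)_{hG}
\]
induced by collapsing $E$ to a point.
\end{definition}

The spectrum $\Map(E_+,Z)$ is a finite extension of spectra induced from the trivial group, so its norm is an equivalence. Hence $\tau_E$ is identified with the composite
\[
Z_{hG}\to Z^{hG}\to\Map(E_+,Z)^{hG}.
\]
If $E_0\subset E_1\subset\cdots$ are finite free $G$-complexes with contractible union, then the norm of $Z$ is the homotopy limit of the maps $\tau_{E_m}$.

\begin{theorem}\label{thm:norm}
Let $F$ be a functor such that $\partial_aF$ is a finite spectrum for all $a\le r$, and let $E$ be a finite free $\Sigma_r$-complex. The following holds for all sufficiently large $N$. If $X=\Sigma^NY$ for a finite complex $Y$, and $i>N$, then
\[
\tau_E\colon\pi_iD_rF(X)\longrightarrow\pi_i\Map(E_+,\partial_rF\wedge X^{\wedge r})_{h\Sigma_r}
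\]
factors through the composite
\[
\pi_iD_rF(X)\to\pi_iP_rF(X)\to\pi_{i-N}P_r(\Sigma^\infty\Omega^NF)(X).
\]
\end{theorem}

In particular, the truncated norm annihilates every class that is hit by a differential. Write $F_N=\Sigma^\infty\Omega^NF$. The first step is to see that passing from $F$ to $F_N$ changes the derivative only by cells of very negative dimension.

\begin{lemma}\label{lem:derivative}
For $N\ge2$ there is an equivalence of underlying spectra
\[
\partial_rF_N\simeq\bigvee_{\mathcal U}\ \bigwedge_{U\in\mathcal U}\Sigma^{-N}\partial_{|U|}F ,
\]
where $\mathcal U$ ranges over the partitions of $\{1,\ldots,r\}$. The $\Sigma_r$-map $\Sigma^{-N}\partial_rF\to\partial_rF_N$ induced by $\Omega^NF\to\Omega^\infty F_N$ is the inclusion of the summand for the partition with one block.
\end{lemma}
\begin{proof}
For a nonempty subset $U$ of $\{1,\ldots,r\}$, let $cr_UF$ be the cross effect in the variables $X_u$, $u\in U$. The cubes that define the cross effects have compatible sections. So adding the maps $cr_UF\to F(X_1\vee\cdots\vee X_r)$ in a loop coordinate gives a natural equivalence
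\[
\prod_{U\ne\emptyset}\Omega^Ncr_UF\xrightarrow{\ \simeq\ }\Omega^NF(X_1\vee\cdots\vee X_r).
\]
The suspension spectrum of this product splits naturally into the pieces $\bigwedge_{U\in\mathcal U}\Sigma^\infty\Omega^Ncr_UF$, one for each nonempty collection $\mathcal U$ of nonempty subsets.

If $\mathcal U$ does not cover $\{1,\ldots,r\}$, then its piece is independent of some variable. The other pieces are reduced in every variable, and so their wedge is $cr_rF_N$. If two members of $\mathcal U$ contain $u$, then as a functor of $X_u$ the piece is the diagonal of a functor that is reduced in each of two variables. Its linearization is then trivial \cite[Lemma~3.2]{Cal3}. The collections that remain are the partitions. Their smash factors have disjoint sets of variables and can be multilinearized separately, the factor for $U$ giving $\Sigma^{-N}\partial_{|U|}F$.

The map in the statement is the multilinearization of $\Sigma^\infty\Omega^Ncr_rF\to cr_rF_N$, which is the inclusion of the piece with one block.
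\end{proof}

For a simplicial set $X$, let $\Delta X\subset X^{\wedge r}$ be the fat diagonal, consisting of the basepoint and the tuples with two equal entries. The next lemma is part of the fat diagonal square of \cite{AC}. We include a short proof.

\begin{lemma}\label{lem:fat}
Let $J$ be a functor from finite complexes to spectra. The natural map
\[
\DD_rJ(X)\longrightarrow Q(X)=\bigl(\partial_rJ\wedge X^{\wedge r}/\Delta X\bigr)_{h\Sigma_r}
\]
extends over $P_rJ(X)$.
\end{lemma}
\begin{proof}
The functor $X^{\wedge r}/\Delta X$ is the levelwise prolongation of a functor of finite pointed sets, so $Q$ is a homotopy functor. It vanishes on $\bigvee^aS^0$ for $a<r$. By the Yoneda lemma, the spectrum of natural transformations from $\Sigma^\infty X^{\times a}$ to $Q$ is contractible for $a<r$. The same then holds for the retract $\Sigma^\infty X^{\wedge a}$. Now $P_{r-1}J$ is built from the functors $\Sigma^\infty X^{\wedge a}$ with $a<r$ by desuspensions, colimits, and extensions. So the spectrum of natural transformations $P_{r-1}J\to Q$ is contractible. Apply this to the cofiber sequence $\DD_rJ\to P_rJ\to P_{r-1}J$.
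\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Consider the Borel $\Sigma_r$-map
\[
\theta\colon\partial_rF\longrightarrow\Sigma^N\partial_rF_N\longrightarrow
B=\Sigma^N\partial_rF_N\wedge S^{-N\rho}\wedge(S^{N\rho}/\Delta S^N).
\]
For $X=S^N\wedge Y$ we have $\Delta X\subset\Delta S^N\wedge Y^{\wedge r}$. So there is a quotient map
\[
\Sigma^N\partial_rF_N\wedge X^{\wedge r}/\Delta X\longrightarrow\Sigma^N\partial_rF_N\wedge(S^{N\rho}/\Delta S^N)\wedge Y^{\wedge r}\simeq B\wedge X^{\wedge r}.
\]
Together with Lemma~\ref{lem:fat} for $J=F_N$, this gives homomorphisms
\[
\pi_iP_rF(X)\to\pi_{i-N}P_rF_N(X)\to\pi_i(B\wedge X^{\wedge r})_{h\Sigma_r}.
\]
By the naturality of the tower, their composite restricts on $\pi_iD_rF(X)$ to the map induced by $\theta$. It is therefore enough to show that $\partial_rF\to\Map(E_+,\partial_rF)$ factors equivariantly through $\theta$.

Choose $d$ so that each smash product $\bigwedge_{U\in\mathcal U}\partial_{|U|}F$ in Lemma~\ref{lem:derivative} has cells only in dimensions at most $d$. By that lemma, the cofiber of the first map in $\theta$ has cells in dimensions at most $d-N$. Since $\Delta S^N$ has dimension at most $N(r-1)$, the cofiber of the second has cells in dimensions at most $d+1-N$. Thus the fiber $K$ of $\theta$ has, as an underlying spectrum, cells only in dimensions at most $d-N$.

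The obstruction to the factorization is a $\Sigma_r$-map $E_+\wedge K\to\partial_rF$. Its source is built from free cells of dimension at most $\dim E+d-N$. Since $\partial_rF$ is bounded below, the obstruction vanishes for large $N$.
\end{proof}

\section{Split norm implies survival nearby}\label{sec:nearby}

Let $G$ be a $p$-subgroup of $\Sigma_r$, with $r\geq 2$. The group $[BG,B\GL_1S]$ of stable spherical fibrations of rank zero over $BG$ is the inverse limit of the corresponding finite groups for the skeleta of $BG$. It is a pro-$p$-group, because the reduced cohomology of $BG$ is $p$-torsion. So we may multiply its elements by $p$-adic integers.

\begin{definition}[$\tw{\nu}$]
For $\nu\in\Z_p$, let $\tw{\nu}$ be the Borel $G$-spectrum, with underlying spectrum $S^0$, classified by $\nu$ times the class of $\rho-r$.
\end{definition}

For an integer $n$ we have $S^{n\rho}\simeq\Sigma^{rn}\tw{n}$. If $E'$ is a finite free $G$-complex and $\nu'$ is sufficiently close to $\nu$, then the two spherical fibrations are equivalent over $E'/G$. Hence
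\begin{equation}\label{eq:james}
E'_+\wedge\tw{\nu'}\simeq E'_+\wedge\tw{\nu}
\end{equation}
as Borel $G$-spectra. This is James periodicity.

\begin{definition}[Good points]
Let $C$ be a Borel $G$-spectrum whose underlying spectrum is finite. We call $\nu\in\Z_p$ \emph{good for $C$ through degree $d$} if the $p$-completed norm of $C\wedge\tw{\nu}$ is a split injection on $\pi_i$ for all $i\le d$.
\end{definition}

Let $E_m$ be the $m$-skeleton of a model for $E\Sigma_r$ of finite type.

\begin{lemma}\label{lem:open}
Suppose that $\nu$ is good for $C$ through degree $d$. Then there are an $m$ and a neighborhood of $\nu$ such that, for all $\nu'$ in the neighborhood and all $i\le d$, the map $\tau_{E_m}$ is $p$-split on $\pi_i(C\wedge\tw{\nu'})_{hG}$.
\end{lemma}
\begin{proof}
First take $\nu'=\nu$, and put $Z=C\wedge\tw{\nu}$. Only finitely many degrees matter, so we may treat one at a time. Let $A$, $B$, and $B_m$ be the $i^{\text{th}}$ homotopy groups of the $p$-completions of $Z_{hG}$, $Z^{hG}$, and $\Map(E_{m+},Z)_{hG}$. The groups $A$ and $B_m$ are finitely generated $\Z_p$-modules, and hence compact. Inverse limits of compact groups are exact, so $B=\lim B_m$ and $B/p^a=\lim B_m/p^a$.

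The kernel of $A\to B_m$ is torsion, since restricting further to one orbit in $E_m$ gives the transfer $Z_{hG}\to Z$, which is rationally injective. Let $A'$ be the torsion subgroup of $A$, and choose $t$ with $p^tA'=0$. By hypothesis, each finite group $A'/p^a$ injects into $B/p^a$. So for large $m$ it injects into $B_m/p^a$, for all $a\le t$. It follows that $A\to B_m$ is injective and that $A'$ is a pure subgroup of $B_m$. A bounded pure subgroup is a direct summand. This proves the lemma at $\nu$.

Now fix $m$. The spectra $C$ and $\Map(E_{m+},C)$ are bounded below. So for a highly connected finite free $G$-complex $E'$, the effect of $\tau_{E_m}$ on $\pi_i$ for $i\le d$ is that of
\[
(C\wedge E'_+\wedge\tw{\nu'})_{hG}\to(\Map(E_{m+},C)\wedge E'_+\wedge\tw{\nu'})_{hG}.
\]
The same $E'$ serves for every $\nu'$. By \eqref{eq:james}, this map is independent of $\nu'$ near $\nu$, up to equivalence.
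\end{proof}

\begin{proposition}\label{prop:nearby}
Let $F$ be a functor such that $\partial_aF$ is a finite spectrum for $a\le r$. Let $X$ be a finite complex, and let $f\colon\partial_rF\wedge X^{\wedge r}\to\Ind_G^{\Sigma_r}C$ be a Borel $\Sigma_r$-map. Suppose that $\nu$ is good for $C$ through degree $d$. Then the $r^{\text{th}}$ layer of $F$ survives at $\Sigma^nX$ through degree $rn+d$ for every integer $n$ such that
\begin{enumerate}
\item $n$ is sufficiently large and sufficiently close to $\nu$ in $\Z_p$; and
\item the map $\DD_rF(\Sigma^nX)\to(C\wedge S^{n\rho})_{hG}$ induced by $f$ is a split injection on $p$-local homotopy groups.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $m$ and a neighborhood of $\nu$ by Lemma~\ref{lem:open}, and then choose $N$ by Theorem~\ref{thm:norm} for $E=E_m$. For $n$ in the neighborhood, the truncated norm of $C\wedge S^{n\rho}$ is $p$-split in degrees at most $rn+d$. Truncated norms are natural and compatible with induction. So by (2), the truncated norm of $\partial_rF\wedge(\Sigma^nX)^{\wedge r}$ is also $p$-split in these degrees.

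For large $n$, the space $\Sigma^nX$ is an $N$-fold suspension and $D_rF(\Sigma^nX)$ is $N$-connected. By Theorem~\ref{thm:norm}, the truncated norm then factors through $\pi_iD_rF(\Sigma^nX)\to\pi_iP_rF(\Sigma^nX)$. Hence the latter map is $p$-split.
\end{proof}

\section{Main Theorem: Outline}\label{sec:outline}

Let $r=p^k$, and take $G=V$, so that $\rho$ is the regular representation of $V$. Let $\mathcal K\subset\Z_p$ be the compact set of those $\nu$ that satisfy \eqref{eq:congruence} in place of $n$. The next two sections prove the following.

\begin{proposition}\label{prop:good}
Every $\nu\in\mathcal K$ is good for $S^0$ through degree $r-k-1+j$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:good}]
Take $C$ and $f$ from Lemma~\ref{lem:steinberg}. Every $\nu\in\mathcal K$ is good for $C$ through degree $d=r-2k-1+j$, and $rn+d=b_k(n)+j$. Apply Proposition~\ref{prop:nearby} to the identity functor and $X=S^0$. Each $\nu\in\mathcal K$ has a neighborhood in which the first assertion holds for all large $n$ (odd if $p$ is odd). Finitely many of these neighborhoods cover $\mathcal K$, and this proves the first assertion.

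Choose one $N$ that is large enough for each of these finitely many neighborhoods. By Theorem~\ref{thm:norm}, the classes in question remain nonzero in $\pi_{i-N}P_r(\Sigma^\infty\Omega^N)(S^n)_{(p)}$. The $a^{\text{th}}$ summand of the Snaith splitting \cite{Snaith} of $\Sigma^\infty\Omega^N\Sigma^NY$ is $a$-homogeneous in $Y$. So this group is the sum of the targets of the first $r$ James--Hopf invariants. The first $r-1$ invariants factor through $P_{r-1}$ and therefore vanish on the remainder. Thus the $r^{\text{th}}$ is nonzero.
\end{proof}

To separate the two cases of Proposition~\ref{prop:good}, we rescale the parameter. If $p=2$, let $\lambda$ be the reduced regular representation of $V$, and put $\kappa=\nu$. If $p$ is odd, let $\lambda$ be a sum of nontrivial complex characters, one from each line in the character group, and put $\kappa=(p-1)\nu/2$. In both cases $\lambda^V=0$, and the Euler class of $\lambda$ is $e_V$.

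For odd $p$ and $a$ prime to $p$, the power map $S^\chi\to S^{\chi^a}$ is equivariant and is a $p$-local equivalence. So the spherical fibration of $\rho-r$ is $(p-1)/2$ times that of $\lambda-\dim\lambda$, where $\dim$ means real dimension. At every prime, then,
\begin{equation}\label{eq:kappa}
\tw{\nu}\ \text{is classified by}\ \kappa\cdot(\lambda-\dim\lambda).
\end{equation}
Case~I is that $\kappa$ is an integer. Case~II is that it is not.

\section{Main Theorem, Case I: $\kappa$ integral}\label{sec:caseI}

Let $\nu\in\mathcal K$ with $\kappa\in\Z$. By \eqref{eq:kappa}, $\tw{\nu}$ underlies the finite genuine $V$-spectrum
\[
Z=\Sigma^{-\kappa\dim\lambda}S^{\kappa\lambda}.
\]
If $\kappa\ge0$, then $Z$ is an ordinary desuspension of a suspension spectrum. By Lemma~\ref{lem:segal}(1), $\nu$ is good through every degree.

If $\kappa<0$, put $c=-(p-1)\nu$, which is a positive integer. For $1\ne W\subset V$, the spectrum $\Phi^WZ$ is a sphere of dimension
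\[
|\kappa|(\dim\lambda-\dim\lambda^W)=c\cdot\frac{p^k-|V/W|}{p-1}\ \ge\ c\,p^{k-1}.
\]
Since $(p-1)\nu+c=0$ and $\nu\in\mathcal K$, the integer $c$ lies outside the range in \eqref{eq:congruence}. That is, $cp^{k-1}\ge r-k+j+1$. By Lemma~\ref{lem:segal}(2), the completed norm is an isomorphism through degree $r-k-1+j$. This proves Proposition~\ref{prop:good} in Case~I.

\section{Main Theorem, Case II: $\kappa$ nonintegral}\label{sec:caseII}

In this case the norm is an equivalence, and no congruence condition is needed.

\begin{theorem}\label{thm:twisted}
Let $V$ be an elementary abelian $p$-group, acting regularly, and let $\nu\in\Z_p$ have $\kappa\notin\Z$. Then the $p$-completed norm $\tw{\nu}_{hV}\to\tw{\nu}^{hV}$ is an equivalence.
\end{theorem}

The proof follows the plan of the untwisted calculation in \cite{AGM}.

\subsection{The twisted Singer construction is acyclic}

For $\kappa\in\Z_p$, define $T_\kappa(M)$ by the formulas of \S\ref{sec:singer}, with the exponent $a$ now running through $\kappa+\Z$ and with $y^\kappa$ placed in degree zero. For $s\le p^m$, the coefficients in these formulas depend only on $a$ modulo $p^{m+1}$. Hence $T_\kappa(M)$ is an $\A$-module, and over each $\A_m$ it is isomorphic to a suspension of $T(M)$.

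\begin{lemma}\label{lem:singer-acyclic}
If $\kappa\notin\Z$, then $\Tor_*^{\A}(\F_p,T_\kappa(M))=0$ for every $\A$-module $M$.
\end{lemma}
\begin{proof}
We first show that $\F_p\otimes_{\A}T_\kappa(M)=0$. For odd $p$, the elements $y^a\otimes x$ are in the image of $\beta$. So at every prime it suffices to consider the elements $[a]\otimes x$.

Since $a\ne-1$, the $p$-adic valuation $l$ of $a+1$ is finite, and we use induction on $l$. The digits of $a$ in places below $l$ are all $p-1$, and its digit $a_l$ in place $l$ is not. So the digit of $a-(p-1)p^l$ in place $l$ is $a_l+1$, which is nonzero modulo $p$. By \eqref{eq:singer} and Lucas's theorem, there are scalars $c_i$ with
\[
\Pow^{p^l}\bigl([a-(p-1)p^l]\otimes x\bigr)=(a_l+1)\,[a]\otimes x+\sum_{0<i\le p^{l-1}}c_i\,[a-(p-1)i]\otimes\Pow^ix .
\]
The sum is empty if $l=0$. Otherwise, $a+1-(p-1)i$ has valuation less than $l$ for each $i$ in the sum. By induction, $[a]\otimes x$ is decomposable.

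If $M$ is free, then $T_\kappa(M)$ is flat over each $\A_m$ by Theorem~\ref{thm:AGM}(1). Since $\Tor^{\A}=\colim_m\Tor^{\A_m}$, the lemma holds for free modules. The functor $T_\kappa$ is exact, so a free resolution gives the general case.
\end{proof}

\subsection{The twisted localized cohomology is acyclic}

Write $e=e_V$. Let $M_V(\kappa)=M_V\cdot e^\kappa$ be free of rank one over $M_V$ on a generator $e^\kappa$ of degree zero. We make it an $\A$-module by the Cartan formula, with total power
\[
\Pow(e^\kappa)=e^\kappa\prod_{\ell}(1+\ell^{p-1})^\kappa ,
\]
and with $\beta e^\kappa=0$ for odd $p$. The product runs over the linear factors of $e$. The action of any given operation depends only on $\kappa$ modulo some power of $p$.

\begin{lemma}\label{lem:M-acyclic}
If $V\ne0$ and $\kappa\notin\Z$, then $\Tor_*^{\A}(\F_p,M_V(\kappa))=0$.
\end{lemma}
\begin{proof}
Let $V=\Z/p\times W$ have rank $k$, and put $U=U_V$. The group $U$ fixes $e$, so it acts $\A$-linearly on $M_V(\kappa)$, fixing $e^\kappa$. Consider the bijection
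\[
T_{p^{k-1}\kappa}\bigl(M_W(\kappa)^{U_W}\bigr)\longrightarrow M_V(\kappa)^U,\qquad
zy^{p^{k-1}\kappa}\otimes xe_W^\kappa\longmapsto z\,\sigma(x)\,e_V^\kappa .
\]
If $\kappa$ were an integer, then by \eqref{eq:euler} this would be the isomorphism of Theorem~\ref{thm:AGM}(2), up to a scalar and a suspension. Each operation acts on both sides by formulas that are locally constant in $\kappa$. So the bijection is $\A$-linear for every $\kappa\in\Z_p$. Now $p^{k-1}\kappa\notin\Z$, because $\Z[1/p]\cap\Z_p=\Z$. Lemma~\ref{lem:singer-acyclic} therefore gives
\[
\Tor_*^{\A}(\F_p,M_V(\kappa)^U)=0 .
\]

Let $R\subset M_V$ be the polynomial algebra on the linear forms, with $e$ inverted. A geometric point of $R$ is an injective $\F_p$-linear map from the space of linear forms to a field, so its stabilizer in $U$ is trivial. Thus $R$ is a Galois extension of $R^U$, and it contains an element of trace $1$, which we may take to have degree zero. It follows that $M_V(\kappa)$ is projective over $\F_p[U]$, and that the trace is an isomorphism of $\A$-modules $M_V(\kappa)_U\cong M_V(\kappa)^U$.

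Let $Q_\bullet$ be a free $\A$-resolution of $\F_p$. Then $Q_\bullet\otimes_{\A}M_V(\kappa)$ is a complex of projective $\F_p[U]$-modules whose complex of coinvariants is acyclic. Filter it by the powers of the augmentation ideal of $\F_p[U]$. The filtration is finite, since $U$ is a $p$-group, and each quotient is a sum of copies of the complex of coinvariants. Hence the complex is acyclic.
\end{proof}

\subsection{Proof of Main Theorem, Case II}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
Complete all spectra at $p$, and put $Z=\tw{\nu}$. We use induction on the rank of $V$, the case of rank zero being trivial. The restriction of $Z$ to a subgroup $W$ is the corresponding spectrum for the regular representation of $W$, with parameter $|V/W|\kappa\notin\Z$. So the norm of $Z$ is an equivalence for every proper subgroup of $V$.

Let $S(m\lambda)$ denote the unit sphere, and consider the tower of cofiber sequences
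\[
(Z\wedge S^{-m\lambda})_{hV}\to Z_{hV}\to\Map(S(m\lambda)_+,Z)_{hV}.
\]
By \eqref{eq:kappa}, over any skeleton of $BV$ the spectrum $Z$ agrees with the sphere of an integer multiple of $\lambda-\dim\lambda$, for all integers close to $\kappa$. The Thom isomorphism therefore gives an isomorphism of $\A$-modules
\[
\colim_mH^*\bigl((Z\wedge S^{-m\lambda})_{hV}\bigr)\cong M_V(\kappa).
\]
For a tower of bounded below spectra $Y_m$ of finite type, there is a strongly convergent spectral sequence from $\Ext_{\A}(\colim H^*Y_m,\F_p)$ to the homotopy groups of the completed homotopy limit \cite[7.1]{CMP}, \cite[\S2]{LNR}. Here the $E_2$-term is dual to the groups in Lemma~\ref{lem:M-acyclic}, so it is zero. Consequently
\[
Z_{hV}\xrightarrow{\ \simeq\ }\holim_m\Map(S(m\lambda)_+,Z)_{hV}.
\]

The finite $V$-complex $S(m\lambda)$ has only proper isotropy groups, so by induction the norm of $\Map(S(m\lambda)_+,Z)$ is an equivalence. Finally, the union of the $S(m\lambda)$ is contractible, so
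\[
Z^{hV}\xrightarrow{\ \simeq\ }\holim_m\Map(S(m\lambda)_+,Z)^{hV}.
\]
By naturality, the norm of $Z$ is an equivalence.
\end{proof}

This proves Proposition~\ref{prop:good} in Case~II, and so completes the proof of the Main Theorem.

\section{Consequences}\label{sec:consequences}

\subsection{Iterated Whitehead products}

\begin{proof}[Proof of Corollary~\ref{cor:P}]
Localize at $2$. The EHP sequence induces fibration sequences of Goodwillie towers \cite[Chapter~2]{Behrens}, and hence fibration sequences of remainders
\[
R_{2^k}(S^n)\to\Omega R_{2^k}(S^{n+1})\to\Omega R_{2^{k-1}}(S^{2n+1})
\]
that map to the EHP sequence itself. The middle term is $b_k(n)$-connected, and $b_{k-1}(2n+1)=b_k(n)+2$. So the boundary map carries the bottom homotopy group of $R_{2^{k-1}}(S^{2n+1})$ onto that of $R_{2^k}(S^n)$. Since $R_1(X)=X$, induction shows that $\WP^k(\iota)$ generates the image of $\pi_{b_k(n)}R_{2^k}(S^n)$ in $\pi_{b_k(n)}(S^n)$.

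For $p=2$ and $j=0$, condition \eqref{eq:congruence} says exactly that $2^L\nmid n+1$. So the corollary follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Every filtration occurs}

The case $j=0$ of Theorem~\ref{thm:main} proves the first sentence of Corollary~\ref{cor:filtration}; for instance, one may take $L=2$ and $n\equiv1\pmod{2p^2}$ when $p$ is odd, and $n$ even when $p=2$. To prove the second sentence, we need a different class when $n+1$ is highly divisible by $2$. Let $p=2$ and $r=2^k$, and localize at $2$.

\begin{lemma}\label{lem:minus-one}
If $2^{k+2}$ divides $n+1$, then the suspension map $\DD_r(S^n)\to\Sigma^{-1}\DD_r(S^{n+1})$ is nonzero on homotopy groups in degree $b_k(n)+2r-2$.
\end{lemma}
\begin{proof}
Write $H=H^*(V)=\F_2[x_1,\ldots,x_k]$. For a $\GL(V)$-module $M$, write $M^{\St}=\Hom_{\GL(V)}(\St,M)$. The module $\St/2$ is projective, irreducible, and self-dual. The suspension map is induced by the diagonal $S^1\to S^\rho$. So by Lemma~\ref{lem:steinberg}, its effect on cohomology is the inclusion $(e^{n+1}H)^{\St}\subset(e^nH)^{\St}$, up to a shift of degree. Multiplication by $e^{n+1}$ commutes with operations of degree less than $4r$. For these operations we may therefore work with $H^{\St}\subset(e^{-1}H)^{\St}$.

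Let $\omega=(x_1\cdots x_k)^{-1}$. Mitchell and Priddy \cite{MP} show that the annihilator of $\omega$ in $\A$ is spanned by the admissible monomials of length greater than $k$. They also show that the admissible monomials of length exactly $k$ carry $\omega$ to a basis of the Steinberg summand of $H$.

The translates of $\omega$ satisfy the defining relations among apartments, because
\[
\frac1{xy}=\frac1{x(x+y)}+\frac1{y(x+y)} .
\]
So they span a copy of $\St/2$, and this exhibits $\A\omega$ as a submodule of $(e^{-1}H)^{\St}$. Adding $(2^{k-1},\ldots,2,1)$ is a bijection from the admissible sequences of length at most $k$ to those of length $k$, and it raises degree by $r-1=\deg e$. Counting dimensions now gives $(e^{-1}H)^{\St}=\A\omega$. The bottom class of the submodule $H^{\St}$ is $\Sq^{r/2}\cdots\Sq^2\Sq^1\omega$.

Put $b=b_k(n)$ and $Y=\DD_r(S^n)$. We have shown that the bottom cohomology class $Y\to\Sigma^bH\F_2$ is surjective on cohomology in degrees below $b+4r$. The first element of the kernel is $\Sq^r\Sq^{r/2}\cdots\Sq^1$, in degree $b+2r-1$. So the bottom cell of the fiber gives a class $z\in\pi_{b+2r-2}Y$, and $\Sq^r\Sq^{r/2}\cdots\Sq^1$ is nonzero on the bottom class of the mapping cone of $z$.

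Let $z'$ be the image of $z$ in the homotopy of $Y'=\Sigma^{-1}\DD_r(S^{n+1})$. By naturality, $\Sq^r$ is nonzero on the bottom class of the mapping cone of $z'$. It is zero on the bottom class of $Y'$. Hence $z'\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filtration} for $p=2$]
We may assume $k\geq1$. Put $L=k+2$, and let $n$ be large. If $2^L\nmid n+1$, use Corollary~\ref{cor:P}. If $2^L\mid n+1$, then $n+1$ satisfies \eqref{eq:congruence} with $j=r-1$. By Theorem~\ref{thm:main}, the class $z'$ of Lemma~\ref{lem:minus-one} gives a nonzero element of $\pi_{b_k(n+1)+r-1}(S^{n+1})$. This element is the suspension of the image of $z$ in $\pi_*(S^n)$. So the image of $z$ is nonzero, and it has Goodwillie filtration $r$.
\end{proof}

\subsection{Other spaces and other functors}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $G$ be a Sylow $p$-subgroup of $\Sigma_r$, and let $C$ be the restriction of $\partial_rF\wedge X^{\wedge r}$ to $G$. The unit map $f\colon\partial_rF\wedge X^{\wedge r}\to\Ind_G^{\Sigma_r}C$ induces the transfer on homotopy orbits. So condition (2) of Proposition~\ref{prop:nearby} holds for every $n$, and it remains to find good points.

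For part (2), the spectrum $C\wedge\tw{-m}$ underlies the finite genuine $G$-spectrum $\Sigma^{mr}C\wedge S^{-m\rho}$. For $H\ne1$ we have $\dim\rho^H<r$, so the connectivity of its geometric $H$-fixed points tends to infinity with $m$. By Lemma~\ref{lem:segal}(2), all sufficiently negative integers are good through degree $j$. These integers are dense in $\Z_p$, so part (2) follows from Proposition~\ref{prop:nearby}.

For part (1), let $\mathcal F$ be the family of elementary abelian subgroups of $G$ that act freely on $\{1,\ldots,r\}$. By \cite[\S6]{ADL}, the space $(\Pi_r^\diamond)^H$ is contractible for every subgroup $H\subset G$ not in $\mathcal F$. So $E\mathcal F_+\wedge\Pi_r^\diamond\to\Pi_r^\diamond$ is a $G$-equivalence, and $\Pi_r^\diamond$ is a homotopy retract of a finite $G$-complex with cells of type $G/W$ for $W\in\mathcal F$. Orbits are stably self-dual, $X^{\wedge r}$ is a finite $G$-complex, and $\mathcal F$ is closed under passage to subgroups. Hence $C$ lies in the thick subcategory generated by the spectra $G/W_+$ with $W\in\mathcal F$.

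For $W\in\mathcal F$, the restriction of $\rho$ is $r/|W|$ times the regular representation. If $\nu$ is irrational, Theorem~\ref{thm:twisted} therefore shows that the completed norm of $G/W_+\wedge\tw{\nu}$ is an equivalence. The same then holds for $C\wedge\tw{\nu}$, so every irrational $\nu\in\Z_p$ is good.

By Proposition~\ref{prop:nearby}, the set of $n$ for which survival fails has only rational limit points in $\Z_p$. These limit points form a countable compact set. So they can be covered by finitely many residue classes of arbitrarily small total density, and these classes contain all but finitely many of the exceptional $n$. The exceptional set therefore has density zero.
\end{proof}

\end{document}
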